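\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\IE}{\mathbb{E}}
\DeclareMathOperator{\IP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Inf}{Inf}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
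\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\numberwithin{equation}{section}

\title[Slow Mixing and Small Influences under a Spectral Gap]{Slow Mixing and Small Influences for Ising Models with Optimal Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for spin systems with bounded interactions on graphs of bounded degree, an optimal spectral gap of the Glauber dynamics implies neither optimal mixing nor the Kahn--Kalai--Linial theorem. Both implications fail for the ferromagnetic Ising model, at every inverse temperature $\beta>0$ and in every uniform field $h>0$. We construct graphs on $n$ vertices with relaxation time $O(n)$ and mixing time $\Omega(n^2/\log n)$, which is within a factor $\log n$ of the largest possible order. We also construct graphs with relaxation time $O(n)$ carrying a monotone Boolean function of constant variance whose influences are all $O(1/n)$, which is the smallest possible order. The proofs rest on a dimension-free Poincar\'e inequality for ferromagnets whose fields dominate the couplings along one ordering of the sites.
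\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article is concerned with the strength of the \emph{Poincar\'e inequality} for Gibbs measures on graphs of bounded degree. In the usual high temperature regimes it holds together with a logarithmic Sobolev inequality, optimal mixing of the Glauber dynamics, and the existence of influential variables. The question is whether these properties already follow from the Poincar\'e inequality for the given measure. We answer it in the negative.

Let $V$ be a set of $n$ sites and let $\mu$ be a probability measure with full support on $\{-1,+1\}^V$. We write $\Var_v$ and $\Ent_v$ for the variance and the entropy with respect to the conditional law of $\sigma_v$ given all other spins, and set
\[
\cE_\mu(f)\coloneqq\sum_{v\in V}\IE_\mu\Var_v(f).
\]
The measure $\mu$ satisfies $\mathrm{PI}(C)$ if $\Var_\mu(f)\le C\cE_\mu(f)$ for all $f$. The \emph{logarithmic Sobolev constant} $C_{\mathrm{LS}}$ and the \emph{approximate tensorization constant} $C_{\mathrm{AT}}$ are the best constants in
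\[
\Ent_\mu(f^2)\le C_{\mathrm{LS}}\,\cE_\mu(f),\qquad
\Ent_\mu(f^2)\le C_{\mathrm{AT}}\sum_{v\in V}\IE_\mu\Ent_v(f^2).
\]

One step of the \emph{Glauber dynamics} picks a uniform site and resamples its spin from the conditional law. Its relaxation time $\trel$ is the inverse of its spectral gap, so that $\mathrm{PI}(C)$ is the same as $\trel\le Cn$. Its mixing time $\tmix$ is the first time at which the total variation distance to $\mu$ is at most $1/4$ from every initial state. For bounded interactions on graphs of bounded degree one has $\min_\sigma\mu(\sigma)\ge e^{-O(n)}$. The standard estimates \cite[Theorem 12.4]{LP17} and \cite[Corollary A.4]{DSC96} then give
\begin{equation}\label{eq:trivial}
\trel=O(n)\quad\Longrightarrow\quad \tmix=O(n^2)\ \text{ and }\ C_{\mathrm{LS}}=O(n),
\end{equation}
whereas the optimal orders are $n\log n$ and $1$.

Much more is true if the gap is assumed under \emph{all boundary conditions}. On $\mathbb{Z}^d$, a gap which is uniform in the volume and the boundary condition is equivalent to a uniform logarithmic Sobolev inequality, by the work of D.\,W.~Stroock and B.~Zegarlinski \cite{SZ92}; see also S.\,L.~Lu and H.-T.~Yau \cite{LY93}. On arbitrary graphs of bounded degree, an optimal gap under all pinnings implies spectral independence \cite{AJKPV24}, and hence $\tmix=O(n\log n)$ \cite{CLV21}. For a single measure, an optimal gap implies exponential decay of point-to-set correlations \cite{BKMP05}, and on regular trees it is closely tied to the logarithmic Sobolev constant \cite{MSW04}.

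The \emph{influence} of a site $v$ on $f\colon\{-1,+1\}^V\to\{0,1\}$ is
\[
\Inf_v(f)\coloneqq\mu\big(f(\sigma)\ne f(T_v\sigma)\big),
\]
where $T_v$ reverses the spin at $v$. The Poincar\'e inequality yields a site of influence $\Omega(\Var_\mu(f)/n)$. For the uniform measure, J.~Kahn, G.~Kalai and N.~Linial \cite{KKL88} gained a factor $\log n$. F.~Koehler, N.~Lifshitz, D.~Minzer and E.~Mossel \cite{KLMM24} extended this theorem, and Talagrand's $L^1$--$L^2$ inequality \cite{Ta94}, to Markov random fields with bounded degree and bounded marginals which satisfy a logarithmic Sobolev inequality. More recently, Z.~Chen, Z.~Chen and X.~Zhang \cite{CCZ26} replaced the degree bound by gradient estimates, again relying on hypercontractivity. We shall see that the logarithmic Sobolev hypothesis in \cite{KLMM24} cannot be weakened to a spectral gap.

\subsection{Ising model}

For a graph $G=(V,E)$ and $\beta,h>0$, the ferromagnetic Ising model is the measure
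\[
\mu_G(\sigma)\propto\exp\Big(\beta\sum_{\{u,v\}\in E}\sigma_u\sigma_v+h\sum_{v\in V}\sigma_v\Big).
\]
Our first result shows that the exponents in \eqref{eq:trivial} cannot be improved.

\begin{thm}\label{thm:mixing}
For all $\beta,h>0$ there are constants $\Delta,C,c>0$ with the following property. For every sufficiently large $n$ there is a graph $G$ with $n$ vertices and maximum degree at most $\Delta$ such that the Glauber dynamics for $\mu_G$ satisfies
\[
\trel\le Cn\qquad\text{and}\qquad \tmix\ge \frac{cn^2}{\log n}.
\]
For the same graph, $C_{\mathrm{LS}}\ge cn$ and $C_{\mathrm{AT}}\ge cn$.
\end{thm}

\begin{rem*}
An optimal gap together with slow mixing is familiar for dynamics with hard kinetic constraints or conservation laws, such as the East model \cite{AD02} and the asymmetric exclusion process \cite{BBHM05}. In Theorem \ref{thm:mixing}, every updated spin changes with probability bounded away from zero, in every configuration. The closest earlier work we know of in this setting is that of T.~Bodineau and F.~Martinelli \cite{BM02} on the low temperature Ising model in a box of side $L$ with plus boundary condition. They bound $C_{\mathrm{LS}}$ from below by $L^2$, up to logarithmic corrections, and their heuristics predict a bounded Poincar\'e constant in dimensions $d\ge3$.

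We do not know whether the factor $\log n$ in Theorem \ref{thm:mixing} can be removed. The degree $\Delta$ has to depend on $\beta$, since Dobrushin's condition holds if $\beta\Delta<1$. We have made no attempt to keep it small.
\end{rem*}

The second result shows that the bound on the largest influence which comes directly from the Poincar\'e inequality cannot be improved either.

\begin{thm}\label{thm:influence}
For all $\beta,h>0$ there are constants $\Delta,C,c>0$ with the following property. For infinitely many $n$ there are a graph $G$ with $n$ vertices and maximum degree at most $\Delta$, and an increasing function $f\colon\{-1,+1\}^V\to\{0,1\}$, such that $\mu_G$ satisfies $\mathrm{PI}(C)$ and
\[
\Var_{\mu_G}(f)\ge\frac3{16},\qquad \max_{v\in V}\Inf_v(f)\le\frac Cn.
\]
Moreover, $\IE_{\mu_G}(f-g)^2\ge 3/64$ for every function $g$ of at most $cn/\log^2 n$ spins.
\end{thm}

Thus the Kahn--Kalai--Linial theorem fails by the full factor $\log n$, and so does Talagrand's inequality, which implies it. Since the total influence of $f$ is bounded, the analogue of Friedgut's junta theorem \cite{Fr98} fails as well.

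\subsection{General results}

The Poincar\'e inequalities above come from a criterion for general ferromagnets. Consider a graph on $[N]\coloneqq\{1,\ldots,N\}$ with maximum degree at most $\Delta\ge2$. Let $J_{uv}=J_{vu}\ge0$ be couplings which vanish unless $u$ and $v$ are adjacent, let $h_v\in\mathbb{R}$, and put
\begin{equation}\label{eq:nu}
\nu(\sigma)\propto\exp\Big(\sum_{u<v}J_{uv}\sigma_u\sigma_v+\sum_v h_v\sigma_v\Big).
\end{equation}

\begin{thm}\label{thm:gap}
Assume that for every $v\in[N]$
\begin{equation}\label{eq:order}
h_v+\sum_{u<v}J_{uv}-\sum_{u>v}J_{uv}\ \ge\ H\coloneqq2\log\Delta+4.
\end{equation}
Then $\nu$ satisfies $\mathrm{PI}(4)$.
\end{thm}

Condition \eqref{eq:order} says that a spin strongly prefers the value $+1$ as soon as its \emph{earlier} neighbors are $+1$. It puts no upper bound on the couplings. We will apply it to chains of expanders, in which the minus phase is metastable and, with high probability, is eroded only from the beginning of the chain. The erosion meets no barrier, which accounts for the gap, but it advances at bounded speed.

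\begin{rem*}
The proof of Theorem \ref{thm:gap} uses the martingale method of \cite{LY93}. The theorem may be viewed as an interacting counterpart of the constrained Poincar\'e inequality for product measures of F.~Martinelli and C.~Toninelli \cite{MT19}. Two ideas in the construction are also borrowed. A seeded front which sweeps away a metastable phase appears in spatially coupled mean-field models, see e.g.\ \cite{HMU12}, and the use of expanders to protect a bit against noise goes back to N.~Pippenger \cite{Pi85}.
\end{rem*}

\subsection{Outline}

Section \ref{sec:gap} contains the proof of Theorem \ref{thm:gap}. In Section \ref{sec:blocks} we introduce a class of graphs to which it applies and establish the stability of their minus phase. Theorems \ref{thm:mixing} and \ref{thm:influence} are proved in Sections \ref{sec:mixing} and \ref{sec:influence}.

\section{Martingale differences along an ordering}\label{sec:gap}

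Throughout this section $\nu$ is given by \eqref{eq:nu} and satisfies \eqref{eq:order}. Expectations and the $L^2$ norm $\norm{\cdot}$ refer to $\nu$. We write $u\sim v$ for adjacency and $d(u,v)$ for the graph distance, and we set
\[
\eps\coloneqq\Delta^2e^{-2H}=e^{-8}\Delta^{-2}.
\]
The spins will be revealed from the last to the first. Let $\cF_v$ be the $\sigma$-algebra generated by $\sigma_v,\ldots,\sigma_N$, let $\cF_{N+1}$ be trivial, and let
\[
M_vf\coloneqq\IE[f\mid\cF_v]-\IE[f\mid\cF_{v+1}],
\qquad\text{so that}\qquad \Var_\nu(f)=\sum_v\norm{M_vf}^2.
\]
We first show that, whatever has been revealed, the remaining minus spins form small clusters.

\begin{lemma}\label{lem:peierls}
Let $x\le k\le N$. Denote by $C_x$ the connected component of $x$ in $\{y\in[k]:\sigma_y=-1\}$, with $C_x=\emptyset$ if $\sigma_x=+1$. Then for all $m\ge1$
\begin{equation}\label{eq:peierls}
\nu(\abs{C_x}\ge m\mid\cF_{k+1})\le2\eps^m .
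\end{equation}
Moreover, for every $W\subset[k]$,
\begin{equation}\label{eq:half}
\nu(\text{at least half of the spins in $W$ are $-1$}\mid\cF_{k+1})\le2^{-\abs W}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a connected set $S\subset[k]$ containing $x$. In a configuration with $C_x=S$, change the spins of $S$ to $+1$ one at a time, in increasing order. When $v\in S$ is changed, all its earlier neighbors are $+1$: those in $S$ have been changed before, and the others lie in $[k]$ and are $+1$ because $S$ is a component. By \eqref{eq:order}, each step multiplies the weight by at least $e^{2H}$. For fixed $S$ this map is injective, so $\nu(C_x=S\mid\cF_{k+1})\le e^{-2H\abs S}$.

A connected set of size $j$ containing $x$ is the range of a walk of length $2(j-1)$ from $x$, so there are at most $\Delta^{2j}$ such sets. Summing over $j\ge m$ gives \eqref{eq:peierls}.

Taking $x=k=v$ and $m=1$, we get $\nu(\sigma_v=-1\mid\cF_{v+1})\le2\eps\le1/16$ for all $v$. By successive conditioning, any $j$ prescribed spins in $[k]$ are all $-1$ with conditional probability at most $16^{-j}$. Hence the left-hand side of \eqref{eq:half} is at most $2^{\abs W}16^{-\abs W/2}$.
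\end{proof}

The second ingredient is that a newly revealed spin has little effect on distant unrevealed ones.

\begin{lemma}\label{lem:decay}
Fix $u\in[N]$ and the spins $\sigma_{u+1},\ldots,\sigma_N$. Let $\nu^\pm$ be the conditional measure given these spins and $\sigma_u=\pm1$. There is a coupling $(\sigma^-,\sigma^+)$ of $\nu^-$ and $\nu^+$ such that
\[
\IP(\sigma_x^-\ne\sigma_x^+)\le2\eps^{d(x,u)}\qquad\text{for all }x\in[N].
\]
\end{lemma}

\begin{proof}
By the FKG inequality and Strassen's theorem there is a coupling with $\sigma^-\le\sigma^+$. The claim is trivial for $x\ge u$. For $x<u$, the probability in question equals $\nu^-(\sigma_x=-1)-\nu^+(\sigma_x=-1)$.

Let $U$ be the union of those components of $\{y\in[u-1]:\sigma_y=-1\}$ which contain a neighbor of $u$. For a possible value $S$ of $U$, let $S'$ be the set of vertices in $[u-1]\setminus S$ adjacent to $S\cup\{u\}$. Then $\{U=S\}$ is the event that $\sigma=-1$ on $S$ and $\sigma=+1$ on $S'$. The remaining vertices of $[u-1]$ have no neighbor in $S\cup\{u\}$. If $x\notin S$, the Markov property and the FKG inequality therefore give
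\[
\nu^-(\sigma_x=-1\mid U=S)=\nu^+(\sigma_x=-1\mid\sigma=+1\text{ on }S')\le\nu^+(\sigma_x=-1).
\]
Consequently $\nu^-(\sigma_x=-1)-\nu^+(\sigma_x=-1)\le\nu^-(x\in U)$. If $x\in U$, the component of $x$ has at least $d(x,u)$ vertices. It remains to apply \eqref{eq:peierls} with $k=u-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\Gamma_v$ be the event that all earlier neighbors of $v$ are $+1$. By \eqref{eq:peierls},
\begin{equation}\label{eq:good}
\nu(\Gamma_v\mid\cF_v)\ge1-2\Delta\eps\ge\tfrac12 .
\end{equation}
Given $f$, we write $\IE[f\mid\cF_v]=g_v+r_v$ with
\[
g_v\coloneqq\frac{\IE[f\one_{\Gamma_v}\mid\cF_v]}{\nu(\Gamma_v\mid\cF_v)},\qquad
r_v\coloneqq-\frac{\Cov(f,\one_{\Gamma_v}\mid\cF_v)}{\nu(\Gamma_v\mid\cF_v)}.
\]
Since $M_v$ is an orthogonal projection and $M_vf=M_vg_v+M_vr_v$, we have
\begin{equation}\label{eq:split}
\norm{M_vf}\le\norm{M_vg_v}+\norm{r_v}.
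\end{equation}
The first term will be bounded by the Dirichlet form, and the second will be absorbed into the variance.

For the first term, fix $\sigma_{v+1},\ldots,\sigma_N$ and denote the conditional measure by $\bar\nu$. Put
\[
p=\bar\nu(\sigma_v=+1),\qquad q=\bar\nu(\sigma_v=+1\mid\Gamma_v),\qquad \gamma_\pm=\bar\nu(\Gamma_v\mid\sigma_v=\pm1).
\]
By Bayes' formula and \eqref{eq:good},
\[
\bar\nu(\Gamma_v)\,q(1-q)=p(1-p)\frac{\gamma_+\gamma_-}{\bar\nu(\Gamma_v)}\ge p(1-p)\min(\gamma_+,\gamma_-)\ge\frac{p(1-p)}2 .
\]
Under $\bar\nu(\cdot\mid\Gamma_v)$ all neighbors of $v$ are fixed, so $\sigma_v$ is independent of the other spins. Let $\nabla_vf$ be the value of $f$ with $\sigma_v=+1$ minus its value with $\sigma_v=-1$. Then the two values of $g_v$ differ by $\IE_{\bar\nu}[\nabla_vf\mid\Gamma_v]$, and $\Var_v(f)=q(1-q)(\nabla_vf)^2$ on $\Gamma_v$. It follows that
\[
\IE_{\bar\nu}(M_vg_v)^2=p(1-p)\big(\IE_{\bar\nu}[\nabla_vf\mid\Gamma_v]\big)^2\le2\IE_{\bar\nu}\big[\one_{\Gamma_v}\Var_v(f)\big].
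\]
Averaging and summing over $v$, we obtain
\begin{equation}\label{eq:first}
\sum_v\norm{M_vg_v}^2\le2\cE_\nu(f).
\end{equation}

For the second term, let $u<v$. The event $\Gamma_v$ depends only on neighbors of $v$, and $\nu(\sigma_u=-1\mid\cF_{u+1})\le2\eps$. Lemma \ref{lem:decay} yields
\[
\IE\big[(M_u\one_{\Gamma_v})^2\mid\cF_{u+1}\big]\le2\eps\big(\nu^+(\Gamma_v)-\nu^-(\Gamma_v)\big)^2\le a_{vu}^2,
\]
where $a_{vu}\coloneqq2\sqrt{2\eps}\sum_{x\sim v}\eps^{d(x,u)}$. By the orthogonality of martingale differences and the Cauchy--Schwarz inequality,
\[
\abs{\Cov(f,\one_{\Gamma_v}\mid\cF_v)}
=\abs[\Big]{\sum_{u<v}\IE[M_uf\,M_u\one_{\Gamma_v}\mid\cF_v]}
\le\sum_{u<v}a_{vu}\,\IE[(M_uf)^2\mid\cF_v]^{1/2}.
\]
Together with \eqref{eq:good} this gives $\norm{r_v}\le2\sum_ua_{vu}\norm{M_uf}$. For every $y$ we have $\sum_z\eps^{d(y,z)}\le\sum_{j\ge0}(\Delta\eps)^j\le2$. Thus all row and column sums of $(a_{vu})$ are at most $4\Delta\sqrt{2\eps}=4\sqrt2e^{-4}\le1/8$. By Schur's test, the operator norm of this matrix is at most $1/8$, and hence
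\begin{equation}\label{eq:second}
\sum_v\norm{r_v}^2\le\frac1{16}\Var_\nu(f).
\end{equation}
Combining \eqref{eq:split}, \eqref{eq:first} and \eqref{eq:second}, we get
\[
\Var_\nu(f)^{1/2}\le(2\cE_\nu(f))^{1/2}+\tfrac14\Var_\nu(f)^{1/2},
\]
that is, $\Var_\nu(f)\le\frac{32}9\cE_\nu(f)$.
\end{proof}

\section{Applications}\label{sec:applications}

From now on $\beta,h>0$ are fixed. The letters $C$ and $c$ denote positive constants which depend only on $\beta$ and $h$ and may change from line to line.

\subsection{Trees of expanders}\label{sec:blocks}

Set
\[
\theta\coloneqq\frac12\log\frac{\cosh(h+\beta)}{\cosh(h-\beta)}\in(0,\beta).
\]
For an integer $D$, let $H\coloneqq2\log(5D)+4$ and $H_*\coloneqq h+\beta+\beta H/\theta$. Since $H_*$ grows logarithmically in $D$, we can fix a multiple $D$ of $2^{17}$ such that
\begin{equation}\label{eq:D}
H_*+4\le\beta D/4 .
\end{equation}

We use the following result of A.~Marcus, D.~Spielman and N.~Srivastava \cite{MSS15}, obtained there by repeated $2$-lifts of $K_{D,D}$. For every $w=D2^j$, $j\ge0$, there is a simple $D$-regular bipartite graph $R_w$ with $w$ vertices on each side whose biadjacency matrix has second singular value at most $2\sqrt{D-1}$.

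Let $S$ be a subset of one side of $R_w$ with $\abs S\le w/16$, and let $\deg_S(v)$ be the number of neighbors of $v$ in $S$. Summing over the other side, we have $\sum_v(\deg_S(v)-D\abs S/w)^2\le4D\abs S\le Dw/4$. A vertex with $\deg_S(v)>D/8$ contributes at least $D^2/256$, and therefore
\begin{equation}\label{eq:expander}
\abs{\{v:\deg_S(v)>D/8\}}\le64w/D .
\end{equation}

\begin{definition}\label{def:tree}
A \emph{block tree} is a finite rooted tree whose nodes, called \emph{blocks}, are disjoint sets with cardinalities in $\{D2^j:j\ge0\}$. For a block $B$ other than the root, the next block towards the root is its \emph{successor} $B^+$, and $B$ is a \emph{predecessor} of $B^+$. Blocks without predecessors are called \emph{sources}. We require that
\begin{enumerate}[(i)]
\item every source has cardinality $D$, and $\abs{B^+}\in\{\abs B,2\abs B\}$ whenever $B^+$ exists;
\item every block has at most three predecessors;
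\item a block $B$ with more than one predecessor has a successor, and $\abs{B^+}=2\abs B$.
\end{enumerate}
\end{definition}

To a block tree we associate a graph $G$ in two steps. The vertices of its \emph{core} are the elements of the blocks. For each block $B$ other than the root, we divide $B^+$ into one or two parts of size $\abs B$ and join each part to $B$ by a copy of $R_{\abs B}$. There are no edges inside a block. For $v\in B$, let $d_v^-$ be the number of neighbors of $v$ in the predecessors of $B$, and let $d_v^+$ be the number in $B^+$. By Definition \ref{def:tree},
\begin{equation}\label{eq:degrees}
d_v^-\le3D,\qquad d_v^+\le2D,\qquad d_v^--d_v^+\le D .
\end{equation}
In the second step we attach to each core vertex $v$ exactly
\[
k_v\coloneqq\big\lceil\big(H+\beta(d_v^+-d_v^-)_+\big)/\theta\big\rceil
\]
pendant vertices. With $K\coloneqq1+\lceil(H+2\beta D)/\theta\rceil$ we have $1+k_v\le K$, so the maximum degree of $G$ is at most $5D+K$.

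Write $\mu=\mu_G$, and let $\nu$ be the marginal of $\mu$ on the core. Summing over a pendant spin attached to $v$ produces the factor $2\cosh(h+\beta\sigma_v)$, which is proportional to $e^{\theta\sigma_v}$. Hence $\nu$ is the Ising model on the core with couplings $\beta$ and fields $h_v=h+k_v\theta$, where
\begin{equation}\label{eq:fields}
H\le h_v-\beta(d_v^+-d_v^-)_+\le H_* .
\end{equation}
Call an ordering of the core \emph{admissible} if the vertices of each block come before those of its successor. By \eqref{eq:fields}, condition \eqref{eq:order} holds with $\Delta=5D$ for every admissible ordering.

\begin{proposition}\label{prop:gap}
For every block tree, $\mu$ satisfies $\mathrm{PI}(C)$.
\end{proposition}

\begin{proof}
Let $\bar f$ be the conditional expectation of $f$ given the core spins. The pendant spins are conditionally independent, so the Efron--Stein inequality and Theorem \ref{thm:gap} give
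\[
\Var_\mu(f)\le\cE_\mu(f)+\Var_\nu(\bar f)\le\cE_\mu(f)+4\cE_\nu(\bar f).
\]
Fix a core vertex $v$, and let $\Lambda_v$ consist of $v$ and its pendant vertices. Let $\xi$ denote the core spins and $\zeta$ the pendant spins outside $\Lambda_v$. Given $\xi$, the variables $\zeta$ and $\sigma_v$ are independent. Therefore
\[
\bar f-\IE_\mu[\bar f\mid\xi]=\IE_\mu\big[f-\IE_\mu[f\mid\xi,\zeta]\,\big|\,\xi,\sigma_v\big].
\]
By Jensen's inequality, the term of $\cE_\nu(\bar f)$ indexed by $v$ is at most $\IE_\mu\Var_\mu(f\mid\xi,\zeta)$. Given $(\xi,\zeta)$, there remain at most $K$ spins, and each of their configurations has probability at least $c$. Comparison with the uniform measure shows that
\[
\IE_\mu\Var_\mu(f\mid\xi,\zeta)\le C\sum_{x\in\Lambda_v}\IE_\mu\Var_x(f).
\]
The sets $\Lambda_v$ are disjoint, so $\cE_\nu(\bar f)\le C\cE_\mu(f)$.
\end{proof}

Since the Poincar\'e inequality tensorizes, the proposition extends to disjoint unions of such graphs and isolated vertices.

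Next we turn to the minus phase. Let $Z_B(\sigma)$ be the number of spins equal to $+1$ in $B$. We call $B$ \emph{negative} in $\sigma$ if $Z_B(\sigma)\le\abs B/32$.

\begin{lemma}\label{lem:stable}
Let $B$ be a block and $B^-$ one of its predecessors. Let $\sigma$ be a configuration in which $B^-$ is negative, and in which $B^+$ is negative if it exists. Then
\[
\sum_{v\in B}\nu\big(\sigma_v=+1\mid(\sigma_u)_{u\ne v}\big)\le\frac{\abs B}{256}.
\]
If $d_v^+\le d_v^-$ on $B$, the same bound holds with $\mu$ in place of $\nu$, for all values of the pendant spins.
\end{lemma}

\begin{proof}
Call $v\in B$ exceptional if it has more than $D/8$ neighbors with spin $+1$ in $B^-$ or in one of the parts of $B^+$. In each of these sets the proportion of such spins is at most $1/16$. By \eqref{eq:expander}, the number of exceptional vertices is at most $3\cdot64\abs B/D\le\abs B/512$.

Any other $v\in B$ has $D+d_v^+$ neighbors in $B^-\cup B^+$, at most $3D/8$ of which are $+1$, and it has $d_v^--D$ further neighbors in the core. The sum $s_v$ of the spins of its core neighbors thus satisfies $s_v\le d_v^--d_v^+-5D/4$. By \eqref{eq:fields}, \eqref{eq:degrees} and \eqref{eq:D}, its local field under $\nu$ is
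\[
h_v+\beta s_v\le H_*+\beta(d_v^--d_v^+)_+-\frac{5\beta D}4\le H_*-\frac{\beta D}4\le-4 .
\]
Hence the conditional probability of $\sigma_v=+1$ is at most $e^{-8}\le1/512$, which proves the first claim.

Under $\mu$ the local field is at most $h+\beta k_v+\beta s_v$. If $d_v^+\le d_v^-$, then $h+\beta k_v\le H_*$, and the same computation applies.
\end{proof}

For a source $X$, let $\cP(X)$ be the path of blocks from $X$ to the root, and let
\[
A_X\coloneqq\{\sigma:\text{all blocks of $\cP(X)$ are negative in $\sigma$}\}.
\]
This is a decreasing event. The next lemma shows that its boundary is concentrated on the small blocks.

\begin{lemma}\label{lem:boundary}
If $v\in B\in\cP(X)$, then $\Inf_v(\one_{A_X})\le C\,2^{-\abs B/64}\mu(A_X)$. All other vertices have influence zero.
\end{lemma}

\begin{proof}
The second claim is clear. If $v\in B$ and exactly one of $\sigma$ and $T_v\sigma$ lies in $A_X$, then that configuration has $Z_B=\abs B/32$. Reversing one spin changes $\mu$ by a bounded factor, so
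\[
\Inf_v(\one_{A_X})\le C\,\nu\big(A_X\cap\{Z_B=\abs B/32\}\big).
\]
For $B=X$ this suffices, because $\abs X=D$ is a constant. Otherwise, fix core spins outside $B$ for which the other blocks of $\cP(X)$ are negative. The spins in $B$ are then independent, and by Lemma \ref{lem:stable} the conditional expectation of $2^{Z_B}$ is at most $e^{\abs B/256}$. The conditional probability of $Z_B\ge\abs B/32$ is thus at most $e^{\abs B/256}2^{-\abs B/32}\le2^{-\abs B/64}$. In particular, that of $A_X$ is at least $1/2$. Integrating gives
\[
\nu\big(A_X\cap\{Z_B=\abs B/32\}\big)\le2\cdot2^{-\abs B/64}\nu(A_X).\qedhere
\]
\end{proof}

\subsection{Mixing time and entropy inequalities}\label{sec:mixing}

Here the block tree is a path which first widens and then continues at logarithmic width.

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Let $n$ be large. Let $w$ be the smallest number of the form $D2^j$, $j\ge1$, with $w\ge512\log_2n$, and put $L\coloneqq\lfloor n/(Kw)\rfloor-1$. Consider the path of blocks with cardinalities $D,2D,\ldots,w/2$, followed by $L$ blocks $B_1,\ldots,B_L$ of cardinality $w$, with root $B_L$. The associated graph has at most $K(L+1)w\le n$ vertices, and we add isolated vertices to reach exactly $n$. Note that
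\[
Lw\ge cn,\qquad L\ge\frac{cn}{\log n},\qquad 2^{-w/128}\le n^{-4}.
\]
Proposition \ref{prop:gap} gives $\trel\le Cn$.

We begin with the entropy inequalities. Let $A=A_X$ for the unique source $X$. By \eqref{eq:half} we have $\mu(A)\le2^{-Lw}$, and hence $\Ent_\mu(\one_A)\ge cn\,\mu(A)$. On the other hand, Lemma \ref{lem:boundary} gives
\[
\sum_v\Inf_v(\one_A)\le C\mu(A)\sum_B\abs B\,2^{-\abs B/64}\le C\mu(A).
\]
Both $\IE_\mu\Var_v(\one_A)$ and $\IE_\mu\Ent_v(\one_A)$ are at most $\Inf_v(\one_A)$. It follows that $C_{\mathrm{LS}}\ge cn$ and $C_{\mathrm{AT}}\ge cn$.

To bound the mixing time, start the Glauber dynamics from the configuration in which all spins are $-1$. Let $Z_j(t)$ be the value of $Z_{B_j}$ after $t$ steps, and define the stopping times
\[
\tau_j\coloneqq\inf\{t:Z_j(t)>w/32\},\qquad \kappa_j\coloneqq\inf\{t:Z_j(t)\ge3w/128\}.
\]
Put $\tau_{L+1}\coloneqq\infty$ and $\rho_j\coloneqq\min(\tau_{j-1},\tau_{j+1})$ for $2\le j\le L$. Finally, let $s\coloneqq\lfloor n/1024\rfloor$ and $T\coloneqq(L-1)s\le n^2$. We claim that $\tau_L>T$ with probability at least $1-4/n$.

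First, a block is unlikely to decay before one of its neighbors does. Let $2\le j\le L$ and $t<\rho_j$. Since $d_v^+\le d_v^-$ on $B_j$, Lemma \ref{lem:stable} applies to $\mu$. In the next step, $Z_j$ therefore increases by one with probability $p_\uparrow\le w/(256n)$, and it decreases by one with probability $p_\downarrow\ge(Z_j(t)-w/256)/n$. The expected increment of $2^{Z_j}$ is $2^{Z_j(t)}(p_\uparrow-p_\downarrow/2)$. This is nonpositive if $Z_j(t)\ge w/64$, and at most $2^{w/64}$ otherwise. Stopping at $\min(T,\rho_j,\kappa_j)$ and applying Markov's inequality, we obtain
\begin{equation}\label{eq:nucleation}
\IP\big(\kappa_j\le\min(T,\rho_j)\big)\le(1+T2^{w/64})\,2^{-3w/128}\le(1+T)n^{-4}.
\end{equation}

Second, the decay of a block takes time. The number of updates in $B_j$ during $s$ given consecutive steps is binomial with mean at most $w/1024$. It is at least $w/128$ with probability at most
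\begin{equation}\label{eq:speed}
(e/8)^{w/128}\le n^{-4}.
\end{equation}

Take a union bound over $j$ in \eqref{eq:nucleation}, and over $j$ and all starting times $0,\ldots,T$ in \eqref{eq:speed}. With probability at least $1-2L(1+T)n^{-4}\ge1-4/n$, none of these events occurs. Assume this, and suppose that $\tau_j\le T$ for some $j\ge2$. Then $\kappa_j\le T$, and so $\rho_j<\kappa_j$. Between $\kappa_j$ and $\tau_j$ the block $B_j$ is updated more than $w/128$ times, and so $\tau_j-\kappa_j>s$. We have shown that
\begin{equation}\label{eq:front}
\tau_j\le T\quad\Longrightarrow\quad\min(\tau_{j-1},\tau_{j+1})<\tau_j-s\qquad(2\le j\le L).
\end{equation}
Let $t_j\coloneqq\min_{i\ge j}\tau_i$. If $j\ge2$ and $t_j\le T$, apply \eqref{eq:front} to an index $i\ge j$ attaining the minimum. By minimality, the neighbor it provides must have index $j-1$, so $t_{j-1}<t_j-s$. Thus $\tau_L=t_L\le T$ would imply $t_1<T-(L-1)s=0$, which is impossible. This proves the claim.

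At time $T$, the block $B_L$ is therefore negative with probability at least $1-4/n$. By \eqref{eq:half}, this event has $\mu$-probability at most $2^{-w}$. Hence $\tmix>T\ge cn^2/\log n$.
\end{proof}

\subsection{Influences}\label{sec:influence}

To pass from rare events to a function of constant variance, we take the union of many independent copies, as in the tribes function of M.~Ben-Or and N.~Linial \cite{BL90}. With a path of blocks this gives bounded total influence. However, that influence is carried by the first few blocks, which contain a vanishing fraction of the vertices. We therefore use a tree in which the sources contain a constant fraction of the vertices.

\begin{proof}[Proof of Theorem \ref{thm:influence}]
Fix $r\ge1$. For $0\le i\le r$, take $3^{r-i}$ blocks of cardinality $D2^i$, said to be of \emph{level} $i$. Arrange them in a complete ternary tree whose sources are the blocks of level $0$. The block of level $r$ is given a successor of cardinality $D2^{r+1}$, which is the root and has level $r+1$. We build the associated graph recursively, always attaching three identical copies of the previous stage to the next block in the same way. Its automorphisms then act transitively on the paths $\cP(X)$, so $a\coloneqq\mu(A_X)$ does not depend on the source $X$. The number $N$ of its vertices satisfies
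\begin{equation}\label{eq:size}
N\le KD\Big(2^{r+1}+\sum_{i=0}^r3^{r-i}2^i\Big)\le C3^r .
\end{equation}

Let $A\coloneqq\bigcup_XA_X$ and $p\coloneqq\mu(A)$. On $A$ the root is negative, so \eqref{eq:half} gives
\begin{equation}\label{eq:p}
p\le2^{-D2^{r+1}} .
\end{equation}
We next show that the events $A_X$ are almost disjoint. Let $Y\ne X$ be a source, and suppose that the first common block of $\cP(X)$ and $\cP(Y)$ has level $i\ge1$. For given $X$ and $i$ there are at most $3^i$ such $Y$. The block $W$ of level $i-1$ in $\cP(Y)$ does not belong to $\cP(X)$, and it is negative on $A_Y$. Since $\cP(X)$ is closed under taking successors, there is an admissible ordering in which the vertices of its blocks come last. Applying \eqref{eq:half} for this ordering, we get $\mu(A_Y\mid A_X)\le2^{-\abs W}$. Consequently,
\[
\sum_{Y\ne X}\mu(A_Y\mid A_X)\le\sum_{i\ge1}3^i2^{-D2^{i-1}}\le\frac12,
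\qquad\text{and hence}\qquad p\ge\frac{3^ra}2 .
\]

A vertex $v$ in a block of level $i$ lies on at most $3^i$ of the paths $\cP(X)$. If reversing $\sigma_v$ changes $\one_A$, then it changes $\one_{A_X}$ for one of these paths. By Lemma \ref{lem:boundary} and \eqref{eq:size},
\begin{equation}\label{eq:infA}
\Inf_v(\one_A)\le C\,3^i2^{-D2^i/64}a\le Ca\le\frac{Cp}{3^r}\le\frac{Cp}N .
\end{equation}
Pendant vertices have influence zero.

Now let $G$ be the disjoint union of $m\coloneqq\lfloor1/p\rfloor$ copies of this graph. It has $n=mN$ vertices, and $n\to\infty$ as $r\to\infty$. By Proposition \ref{prop:gap}, $\mu_G$ satisfies $\mathrm{PI}(C)$. Let $f$ be the indicator of the event that $A$ occurs in none of the copies. This function is increasing. By \eqref{eq:p} we have $\IE_{\mu_G}f=(1-p)^m\in[1/4,1/2]$, so $\Var_{\mu_G}(f)\ge3/16$. The influence of a vertex on $f$ is at most its influence on $\one_A$ in its own copy. Since $p/N\le1/n$, \eqref{eq:infA} gives $\Inf_v(f)\le C/n$ for all $v$.

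Finally, let $g$ depend on at most $m/2$ spins. Condition on all copies which contain one of these spins, and let $m'\ge m/2$ be the number of remaining copies. With probability at least $1/4$, the event $A$ occurs in none of the conditioned copies. In that case $g$ is constant, whereas $f$ is a Bernoulli variable with mean $(1-p)^{m'}\in[1/4,3/4]$. Therefore
\[
\IE_{\mu_G}(f-g)^2\ge\frac14\cdot\frac3{16}=\frac3{64}.
\]
By \eqref{eq:p} we have $\log_2n\ge2^r$, so \eqref{eq:size} gives $N\le C\log^2n$. Thus $m/2\ge cn/\log^2n$, which completes the proof.
\end{proof}

\begin{thebibliography}{AJKPV24}

\bibitem[AD02]{AD02}
D.~Aldous and P.~Diaconis, \emph{The asymmetric one-dimensional constrained Ising model: rigorous results}, J. Stat. Phys. \textbf{107} (2002).

\bibitem[AJKPV24]{AJKPV24}
N.~Anari, V.~Jain, F.~Koehler, H.\,T.~Pham and T.-D.~Vuong, \emph{Universality of spectral independence with applications to fast mixing in spin glasses}, Proc. SODA 2024.

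\bibitem[BBHM05]{BBHM05}
I.~Benjamini, N.~Berger, C.~Hoffman and E.~Mossel, \emph{Mixing times of the biased card shuffling and the asymmetric exclusion process}, Trans. Amer. Math. Soc. \textbf{357} (2005).

\bibitem[BKMP05]{BKMP05}
N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres, \emph{Glauber dynamics on trees and hyperbolic graphs}, Probab. Theory Related Fields \textbf{131} (2005).

\bibitem[BL90]{BL90}
M.~Ben-Or and N.~Linial, \emph{Collective coin flipping}, in: Randomness and Computation (S.~Micali, ed.), 1990.

\bibitem[BM02]{BM02}
T.~Bodineau and F.~Martinelli, \emph{Some new results on the kinetic Ising model in a pure phase}, J. Stat. Phys. \textbf{109} (2002).

\bibitem[CCZ26]{CCZ26}
Zejia Chen, Zongchen Chen and Xinyuan Zhang, \emph{Discrete isoperimetric inequalities via curvature}, arXiv:2609.24687 (2026).

\bibitem[CLV21]{CLV21}
Z.~Chen, K.~Liu and E.~Vigoda, \emph{Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion}, Proc. STOC 2021.

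\bibitem[DSC96]{DSC96}
P.~Diaconis and L.~Saloff-Coste, \emph{Logarithmic Sobolev inequalities for finite Markov chains}, Ann. Appl. Probab. \textbf{6} (1996).

\bibitem[Fr98]{Fr98}
E.~Friedgut, \emph{Boolean functions with low average sensitivity depend on few coordinates}, Combinatorica \textbf{18} (1998).

\bibitem[HMU12]{HMU12}
S.\,H.~Hassani, N.~Macris and R.~Urbanke, \emph{Chains of mean-field models}, J. Stat. Mech. (2012).

\bibitem[KKL88]{KKL88}
J.~Kahn, G.~Kalai and N.~Linial, \emph{The influence of variables on Boolean functions}, Proc. FOCS 1988.

\bibitem[KLMM24]{KLMM24}
F.~Koehler, N.~Lifshitz, D.~Minzer and E.~Mossel, \emph{Influences in mixing measures}, Proc. STOC 2024; arXiv:2307.07625.

\bibitem[LP17]{LP17}
D.\,A.~Levin and Y.~Peres, \emph{Markov Chains and Mixing Times}, 2nd ed., American Mathematical Society, 2017.

\bibitem[LY93]{LY93}
S.\,L.~Lu and H.-T.~Yau, \emph{Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics}, Comm. Math. Phys. \textbf{156} (1993).

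\bibitem[MSS15]{MSS15}
A.\,W.~Marcus, D.\,A.~Spielman and N.~Srivastava, \emph{Interlacing families I: Bipartite Ramanujan graphs of all degrees}, Ann. of Math. \textbf{182} (2015).

\bibitem[MSW04]{MSW04}
F.~Martinelli, A.~Sinclair and D.~Weitz, \emph{Glauber dynamics on trees: boundary conditions and mixing time}, Comm. Math. Phys. \textbf{250} (2004).

\bibitem[MT19]{MT19}
F.~Martinelli and C.~Toninelli, \emph{Towards a universality picture for the relaxation to equilibrium of kinetically constrained models}, Ann. Probab. \textbf{47} (2019).

\bibitem[Pi85]{Pi85}
N.~Pippenger, \emph{On networks of noisy gates}, Proc. FOCS 1985.

\bibitem[SZ92]{SZ92}
D.\,W.~Stroock and B.~Zegarlinski, \emph{The logarithmic Sobolev inequality for discrete spin systems on a lattice}, Comm. Math. Phys. \textbf{149} (1992).

\bibitem[Ta94]{Ta94}
M.~Talagrand, \emph{On Russo's approximate zero-one law}, Ann. Probab. \textbf{22} (1994).

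\end{thebibliography}

\end{document}
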